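\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Stability of the fast travelling pulses of McKean's nerve conduction equation for all parameter values}
\author{Claude}
\date{Autonomous unpublished manuscript}

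\begin{document}
\maketitle

\begin{abstract}
In 1973, Rinzel and Keller computed the solitary pulses of McKean's piecewise linear version of the FitzHugh--Nagumo system. They found a fast and a slow branch joined at a knee, and predicted that the fast branch is stable and the slow branch unstable. The prediction has rested on numerical evidence, since the singular perturbation theory of pulses needs a small recovery rate and does not reach the knee. In this article, we prove that for every threshold and every recovery rate, stability is decided by the slope of the speed curve. A pulse whose speed decreases with the threshold is nonlinearly asymptotically stable up to translation, and a pulse whose speed increases with the threshold has a positive eigenvalue. The main step is to show that, on the whole fast branch including its turning points, an Evans function has negative real part on the imaginary axis away from the origin. This excludes Hopf bifurcations. Nonlinear stability then follows from a system of Volterra equations for the two edges of the excited region.
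\end{abstract}

\section{Introduction}

Models of nerve conduction descending from the work of Hodgkin and Huxley \cite{HH} typically carry two solitary pulses with different speeds, which merge and disappear when the fibre is made less excitable. The faster one is identified with the action potential, and it is expected to remain stable until conduction fails. Evans introduced the function which bears his name in order to study this question \cite{E}. For the cubic FitzHugh--Nagumo system with sufficiently slow recovery, the fast pulse is stable \cite{J,Y,CdRS} and the slow pulse is unstable \cite{Fl}. Away from the singular limit, stability has been proved with computer assistance for a specific choice of parameters \cite{AK}.

This article is concerned with the model proposed by McKean \cite{M},
\begin{equation}\label{eq:PDE}
\frac{\partial v}{\partial t}=\frac{\partial^2 v}{\partial x^2}-v-w+\one_{\{v>a\}},\qquad \frac{\partial w}{\partial t}=bv,\qquad x\in\R,
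\end{equation}
where $v$ is the membrane potential, $w$ the recovery variable, $a>0$ the firing threshold and $b>0$ the recovery rate.

Rinzel and Keller \cite{RK} reduced the construction of the pulses of \eqref{eq:PDE} to a transcendental equation. Its numerical solution gives, for fixed $b$, a curve in the threshold--speed plane with a fast and a slow branch. They also derived an equation for the growth rates of perturbations, found a positive growth rate on the slow branch which vanishes at the knee, and inferred that the fast branch is stable. To justify this conclusion one must exclude all unstable eigenvalues, including non-real ones. Feroe \cite{Fe} did so numerically at selected parameter values by means of Evans' criterion, and Wang \cite{W} counted the unstable modes of multiple pulses built from stable or unstable solitary ones. To our knowledge, no proof covering the fast branch has been given.

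There are three obstacles. The system has no comparison principle and its linearisation is not self-adjoint. There is no small parameter. Finally, a second eigenvalue reaches the origin at the knee, so no argument which needs a uniform spectral gap can cover the whole branch. We get around the last one by estimating only the real part of the Evans function on the imaginary axis, to which the linear term at the origin does not contribute.

Several ingredients are known. The profiles, the speed relation and the reduction of the eigenvalue problem to a transcendental equation go back to \cite{RK}; see \cite{CO} for the same reduction in neural fields. The link between turning points and a double zero of the Evans function is classical \cite{RK,E}. Closing a Duhamel formula on a free boundary is a standard technique for Stefan problems \cite{Fr}, used for a neural field equation in \cite{CRS}, and the free boundary viewpoint on McKean's nonlinearity appears in \cite{MM,T}. We rederive what we need.

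We now fix the terminology. Throughout, $z=x+Ct$ is the travelling coordinate, and $C^1_0$ is the space of $C^1$ functions which vanish at infinity together with their derivative.

\begin{definition}[Pulse]
A pulse of speed $C>0$ is a solution $(V,W)(z)$ of \eqref{eq:PDE} which tends to $0$ as $|z|\to\infty$, and for which there exist $z_1<z_2$ such that $V>a$ on $(z_1,z_2)$ and $V<a$ outside $[z_1,z_2]$.
\end{definition}

In Section \ref{sec:2} we recall the construction, for each $b>0$, of a positive analytic function $a_b$ on $(C_b,\infty)$, where $C_b^2=b/(1+2\sqrt b)$. It tends to $0$ at both ends of this interval. Every pulse satisfies
\[ C>C_b,\qquad a=a_b(C),\qquad V'(z_1)>0>V'(z_2), \]
and is determined up to translation by $b$ and $C$.

\begin{definition}[Fast and slow pulses]
A pulse is fast if $a_b'(C)<0$, slow if $a_b'(C)>0$, and critical if $a_b'(C)=0$.
\end{definition}

\begin{definition}[Eigenvalue]\label{def:eig}
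A number $\lambda$ with $\Re\lambda\geq0$ is an eigenvalue of a pulse if there is a nonzero $(\hat v,\hat w)\in H^1(\R)\times L^2(\R)$ such that
\[ \lambda\hat v+C\hat v'=\hat v''-\hat v-\hat w+\sum_{j=1}^2\frac{\hat v(z_j)}{|V'(z_j)|}\,\delta_{z_j},\qquad \lambda \hat w+C\hat w'=b\hat v. \]
\end{definition}

The eigenvalues are the zeros of the Evans function $\cE$ defined in \eqref{eq:Evans}, and $0$ is always one of them. Our first result is proved in Section \ref{sec:3}.

\begin{theorem}[Spectral stability]\label{thm:1}
Let $a,b>0$ and consider a pulse of \eqref{eq:PDE}.
\begin{itemize}
\item If the pulse is fast or critical, then $0$ is its only eigenvalue in $\{\Re\lambda\geq0\}$. It is a simple zero of $\cE$ exactly when the pulse is not critical.
\item If the pulse is slow, then it has a positive real eigenvalue.
\end{itemize}
\end{theorem}

For $\kappa\geq0$, we set
\[ \|(v,w)\|_\kappa=\|e^{-\kappa z}v\|_{L^2}+\|e^{-\kappa z}v\|_{C^1}+\|e^{-\kappa z}w\|_{L^2}. \]

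\begin{definition}[Mild solution]
A mild solution is a continuous map $U=(v,w):[0,\infty)\to(L^2\cap C_0^1)\times L^2$ which satisfies the Duhamel formula for \eqref{eq:PDE}, with $\one_{\{v>a\}}$ replaced by a measurable function $h$ such that $\one_{\{v>a\}}\leq h\leq\one_{\{v\geq a\}}$.
\end{definition}

Mild solutions exist for all initial data in this space, as one sees by smoothing the nonlinearity, using the bound $h\leq|v|/a$ with Lemma \ref{lm:linear}, and passing to the limit. The next result, proved in Section \ref{sec:4}, applies to all of them.

\begin{theorem}[Nonlinear stability]\label{thm:2}
Let $a,b>0$, let $\mathbf P=(V,W)$ be a fast pulse and let $\kappa\in(0,1)$. There exist $\delta_0,\omega,M>0$ with the following property. If $U$ is a mild solution, written in the coordinate $z$, and
\[ \delta:=\|U(0)-\mathbf P\|_0+\|U(0)-\mathbf P\|_\kappa\leq\delta_0, \]
then there is a shift $\xi_\infty$ with $|\xi_\infty|\leq M\delta$ such that, for all $t\geq0$,
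\[ \|U(t)-\mathbf P(\cdot-\xi_\infty)\|_0\leq M\sqrt\delta,\qquad \|U(t)-\mathbf P(\cdot-\xi_\infty)\|_\kappa\leq M\sqrt\delta\,e^{-\omega t}. \]
Moreover, $\|U(t)-\mathbf P(\cdot-\xi_\infty)\|_0\to0$ as $t\to\infty$.
\end{theorem}

Since $a_b$ is analytic and vanishes at both ends, its critical values can accumulate only at $0$, and its slope alternates in sign along any other level set. This gives the following consequence.

\begin{corollary}\label{cor}
Let $b>0$, and let $a\in(0,\max a_b)$ not be a critical value of $a_b$. The equation $a_b(C)=a$ has an even number of roots $C_1<\dots<C_{2N}$. A pulse of speed $C_j$ is nonlinearly stable if $j$ is even and linearly unstable if $j$ is odd.
\end{corollary}

\begin{remark}[Scope of the results]
The curves computed in \cite{RK} have a single knee, so that $N=1$ and Corollary \ref{cor} says that the faster pulse is stable and the slower one unstable. We neither prove nor use the uniqueness of the knee. We also do not claim that every root of $a_b(C)=a$ gives a pulse, because for large $b$ an oscillating tail may cross the threshold again. Every root does give a pulse when $b\leq1/15$; see Remark \ref{rk:exist}.
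\end{remark}

\section{The family of pulses}\label{sec:2}

We first choose units adapted to the pulse. Given $b$ and $C$, let $k>0$ be the solution of
\[ C^{-2}=(bk)^{-1}+(bk)^{-1/2}+b^{-1/2}k^{-3/2}. \]
The map $C\mapsto k$ is an increasing analytic diffeomorphism of $(0,\infty)$, and it sends $C_b$ to $1$. Set
\[ m=\frac{1}{1+\sqrt{bk}+\sqrt{b/k}},\qquad c=m\sqrt{bk},\qquad \beta=m\sqrt{b/k},\qquad \gamma=1-c,\qquad Q_0=1+\gamma+\beta. \]
Then $c=k\beta$ and $c+m+\beta=1$, so that
\begin{equation}\label{eq:par}
\beta<\gamma,\qquad (k+1)\beta<1,\qquad Q_0=2-(k-1)\beta>(k+3)\beta.
\end{equation}
After replacing $(x,t,v)$ by $(x/\sqrt m,\,t/m,\,v/m)$, the speed is $c$, the threshold is $a/m$, and the system in the moving frame reads
\begin{equation}\label{eq:norm}
\partial_tv+c\,\partial_zv=\partial_z^2v-mv-w+h,\qquad \partial_tw+c\,\partial_zw=\beta c\,v.
\end{equation}
We keep these units from now on, and we translate the pulse so that $z_1=0$ and $z_2=L$.

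\subsection{Profiles and the speed curve}

Let $\cL=\partial_z^2+\gamma\partial_z+\beta$. Let $G$ and $y$ solve $\cL G=\cL y=0$ on $[0,\infty)$, with $G(0)=0$ and $G'(0)=y(0)=y'(0)=1$. Then
\begin{equation}\label{eq:yG}
y=G'+(1+\gamma)G,\qquad y'=G'-\beta G.
\end{equation}
If $y$ is extended by $e^z$ for $z<0$, then $(\partial_z-1)\cL y=-Q_0\delta_0$. A pulse satisfies $(\partial_z-1)\cL V=\delta_L-\delta_0$, whence
\begin{equation}\label{eq:V}
Q_0V(z)=y(z)-y(z-L).
\end{equation}
Write $\eps=e^{-L}$ and $r=-y'(L)$. The conditions $V(0)=V(L)=a/m$ become
\begin{equation}\label{eq:speed}
y(L)=2-\eps,\qquad a=\frac{m(1-\eps)}{Q_0}=\frac{1-\eps}{2+\sqrt{bk}+3\sqrt{b/k}}.
\end{equation}
The inequality $V>a/m$ on $(0,L)$ forces $y>0$ on $[0,L]$. By \eqref{eq:yG} and \eqref{eq:V},
\begin{equation}\label{eq:values}
Q_0V'(0)=1-\eps,\quad Q_0V'(L)=-(1+r),\quad Q_0G(L)=2+r-\eps,\quad G'(L)=\beta G(L)-r.
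\end{equation}

\begin{lemma}\label{lm:L}
There exists $L>0$ with $y(L)=2-e^{-L}$ and $y>0$ on $[0,L]$ if and only if $k>1$. This $L$ is unique, it depends analytically on $k$, and
\begin{equation}\label{eq:apriori}
r>-\eps,\qquad r^2\leq1+\beta-\beta(2-\eps)^2<1,\qquad \beta L^2<L-1+\eps<k-1.
\end{equation}
\end{lemma}

\begin{proof}
The function $\phi=(y+e^{-z}-2)/\beta$ satisfies
\[ \cL\phi=f:=(k+1)e^{-z}-2,\qquad \phi(0)=\phi'(0)=0. \]
Thus $\phi=G*f$, where $*$ denotes convolution on the half-line. Let $z_*\leq\infty$ be the first zero of $y$. Wronskian identities give $(G/y)'=e^{-\gamma z}/y^2$ and $(G'/G)'=-e^{-\gamma z}/G^2$. Hence, on $(0,z_*)$, the function $G$ is positive and $R=G'/G$ is decreasing.

If $k\leq1$, then $\phi<0$ on $(0,z_*)$. If $k>1$, then $\phi$ is positive near $0$ and negative near $z_*$. In this case $f$ changes sign once, from positive to negative, at a point $s_0$. At any zero $L\in(0,z_*)$ of $\phi$ we have $s_0<L$ and
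\[ \phi'(L)=\int_0^L\big(R(L-s)-R(L-s_0)\big)G(L-s)f(s)\,ds<0. \]
So the zero is unique and simple, hence analytic in $k$, and $r+\eps=-\beta\phi'(L)>0$. The bound on $r^2$ holds because $y'^2+\beta y^2$ is non-increasing.

For any $C^2$ function $\chi$ with $\chi(0)=0$, integration by parts gives $(\chi*f)(L)=(\cL\chi*\phi)(L)$. As $\phi>0$ on $(0,L)$,
\begin{equation}\label{eq:test}
\cL\chi\geq0\ \text{ on }[0,L]\quad\Longrightarrow\quad(\chi*f)(L)\geq0.
\end{equation}
Put $I=L-1+\eps$. The choice $\chi=z$ gives $L^2<(k+1)I$, and so $\beta L^2<I$. Finally, $I(I+2)\leq L^2$ is equivalent to $L\leq\sinh L$, and it yields $I<k-1$.
\end{proof}

The second formula in \eqref{eq:speed} now defines $a_b$. It tends to $0$ as $k\to\infty$, and also as $k\to1$ because $L+e^{-L}<k$.

\begin{remark}[Existence]\label{rk:exist}
For $k>1$, the function \eqref{eq:V} increases on $(-\infty,0)$. On $(0,L)$, the derivative $Q_0V'=y'-\eps e^z$ changes sign once, since $y'$ decreases while it is positive and then stays negative. On $(L,\infty)$ we have $\cL V=0$, with $V'(L)<0$. If $\gamma^2\geq4\beta$, this tail does not oscillate and $V$ is a pulse. The condition reads $1-4b-2\sqrt{b/k}-3b/k\geq0$. It holds for all $k>1$ if $b\leq1/15$, and for all large $k$ if $b<1/4$.
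\end{remark}

\subsection{Bounds on the fast branch}

A dot denotes $k\,\partial_k$ at fixed $b$, and at fixed $z$ for functions of $z$. We have
\[ A:=\dot c=\tfrac12c(\gamma+\beta),\qquad B:=-\dot\beta=\tfrac12\beta(1+c-\beta). \]
Introduce
\begin{equation}\label{eq:rhoN}
g=k-3,\qquad \rho=r(e^L-2)-1,\qquad N_0=2\dot y(L)-\beta g\,G(L).
\end{equation}
Differentiating \eqref{eq:speed} gives $(r+\eps)\dot L=\dot y(L)$ and $\dot a/a=\dot L/(e^L-1)-\beta g/(2Q_0)$. Since $(r+\eps)(e^L-1)=\rho+Q_0G(L)$, we obtain
\begin{equation}\label{eq:slope}
\frac{\beta g}{Q_0}\,\rho-N_0=-2(r+\eps)(e^L-1)\,\frac{\dot a}{a}.
\end{equation}

\begin{lemma}\label{lm:N}
For all $k>1$, we have $\dot L>0$ and $(k+1)N_0\geq2k(r+\eps)+(k^2+3)\beta G(L)$.
\end{lemma}

\begin{proof}
We have $\dot y(L)=\beta\dot\phi(L)$ and $\cL\dot\phi=ke^{-z}+A\phi'+B\phi$. Hence
\[ \dot\phi=k\,G*e^{-z}+A\Phi'+B\Phi,\qquad \Phi=G*\phi. \]
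We claim that $A\Phi'(L)+B\Phi(L)\geq0$. Note that $\Phi(L)>0$.

If $\beta\leq\gamma^2/4$, the characteristic roots of $\cL$ are real and the larger one is at least $-2\beta/\gamma$. Thus $\gamma G'+2\beta G\geq0$ and $\gamma\Phi'(L)+2\beta\Phi(L)\geq0$. The claim follows from
\[ \gamma B-2\beta A=\tfrac12\beta\big(\gamma^2-\beta(2-\gamma)\big)\geq0. \]
If $\beta\geq\gamma^2/4$, we use $(2\partial_z+\gamma)(G*G)=zG$ and $\phi(L)=0$ to get
\[ 2\Phi'(L)+\gamma\Phi(L)=\int_0^L(s_0-s)G(L-s)f(s)\,ds>0. \]
It then suffices to have $2B\geq\gamma A$. At fixed $\gamma$, the function $2B-\gamma A$ is concave in $\beta$. It is non-negative at $\beta=\gamma^2/4$ by the previous case, and it equals $c\gamma(2-\gamma)>0$ at $\beta=\gamma$. This proves the claim.

Since $(c+\beta)\,G*e^{-z}=e^{-z}-G'+cG$, the claim and \eqref{eq:values} give
\[ \dot y(L)\geq\frac{k}{k+1}\big(r+\eps+(k-1)\beta G(L)\big)>0, \]
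which implies both assertions.
\end{proof}

\begin{proposition}\label{prop:fast}
If $\dot a\leq0$, then
\begin{equation}\label{eq:fast}
k>4,\qquad L\geq\sqrt8,\qquad r>0,\qquad \rho\geq1.8\,\frac kg+1.6\,\frac{rQ_0}{\beta g}.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1. A lower bound for $\rho$.-} Since $\dot L>0$, the hypothesis gives $g>0$. By \eqref{eq:slope}, $\rho\geq Q_0N_0/(\beta g)>0$. This excludes $-\eps<r\leq0$, so $r>0$. We insert Lemma \ref{lm:N} and \eqref{eq:values}. The terms containing $\eps$ have a positive sum by \eqref{eq:par}, and we get
\begin{equation}\label{eq:rho}
\rho>\frac{(k^2+3)(2+r)+2kr\,Q_0/\beta}{(k+1)g},\qquad e^L=2+\frac{1+\rho}{r}.
\end{equation}
As $k^2+3\geq0.9\,k(k+1)$, the last inequality in \eqref{eq:fast} will follow from $k>4$.

{\bf Step 2. Proof of $k>4$.-} Suppose that $3<k\leq4$. Then
\[ \frac{k^2+3}{(k+1)g}\geq3.8,\qquad \frac{2k}{(k+1)g}\geq1.6,\qquad \frac{2k(k+3)}{(k+1)g}\geq11.2, \]
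so \eqref{eq:rho} gives $e^L>17+8.6/r>25$. If $\beta>1/6$, then \eqref{eq:apriori} gives $r<0.726$, and $e^L>28.8$. If $\beta\leq1/6$, then $Q_0/\beta\geq9$, and again $e^L>5.8+8.6+14.4=28.8$. Therefore $3.36<L<k\leq4$.

Take $\chi=z-z^2/10$. On $[0,4]$ we have $\cL\chi\geq-\frac15+\gamma\chi'+\frac14(1-\gamma)\chi$. The right-hand side is affine in $\gamma\in[\frac15,1]$ and non-negative at both endpoints. By \eqref{eq:test} and $k+1\leq5$,
\[ 6(L-1+e^{-L})+\tfrac1{15}L^3-\tfrac32L^2\geq0. \]
The left-hand side decreases on $[3,4]$ and is less than $-0.03$ at $L=3.36$. This is a contradiction.

{\bf Step 3. Proof of $L\geq\sqrt8$.-} Suppose that $L<\sqrt8$. On $[0,L]$, the identity $(e^{\gamma z}G')'=-\beta e^{\gamma z}G$ first gives $G\leq(1-e^{-\gamma z})/\gamma$, and then
\[ e^{\gamma L}G'(L)\geq1-\beta\,\frac{e^{\gamma L}-1-\gamma L}{\gamma^2}\geq1-\frac{\beta L^2}{2(1-\gamma L/3)}\geq1-\frac{L^2}{2k}>0. \]
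By \eqref{eq:values}, this implies $(2+r)/r>Q_0/\beta>k+3$. Then \eqref{eq:rho} yields $e^L>2+(k+1)(k+3)/g>21>e^{\sqrt8}$, a contradiction.
\end{proof}

\section{Spectral stability of the pulses}\label{sec:3}

\subsection{The fundamental solution and the Evans function}

Let $\cS(t)$ be the semigroup of \eqref{eq:norm} with $h=0$, and let $K(t,z)$ be the first component of $\cS(t)(\delta_0,0)$. The symbol $\lesssim$ hides constants which depend only on $b$, $k$ and $\kappa$. In the present units, the weights of Theorem \ref{thm:2} are $\kappa\in(0,\sqrt m)$.

\begin{lemma}\label{lm:linear}
For $0\leq\kappa<\sqrt m$, we have $\|\cS(t)U\|_\kappa\lesssim e^{-\kappa ct}\|U\|_\kappa$ and
\[ \|\cS(t)(h,0)\|_\kappa\lesssim(1+t^{-3/4})e^{-\kappa ct}\|e^{-\kappa z}h\|_{L^2},\qquad \|e^{-\kappa z}K(t,\cdot)\|_{H^1}\lesssim(1+t^{-3/4})e^{-\kappa ct}. \]
\end{lemma}

\begin{proof}
In the fixed frame $x=z-ct$, the pair $(\tilde v,\tilde w)=e^{-\kappa x}(v,w)$ solves
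\[ \partial_t\tilde v=\partial_x^2\tilde v+2\kappa\partial_x\tilde v-(m-\kappa^2)\tilde v-\tilde w,\qquad \partial_t\tilde w=\beta c\,\tilde v. \]
The energy $\beta c\|\tilde v\|_{L^2}^2+\|\tilde w\|_{L^2}^2$ is non-increasing. The damped heat kernel of the first equation has $H^1$ norm of order $(t^{-1/4}+t^{-3/4})e^{-(m-\kappa^2)t}$, which is integrable in time. The Duhamel formula with source $-\tilde w$ therefore bounds $\tilde v$ in $H^1\cap C^1$. For the datum $(\delta_0,0)$, we first subtract this heat kernel, which leaves a source in $L^1(0,\infty;L^2)$ in the second equation. The factor $e^{-\kappa ct}$ comes from the change of frame.
\end{proof}

Fix $\kappa\in(0,\sqrt m)$. The Laplace transform $\hat K(\lambda,z)$ is analytic in $\Re\lambda>-\kappa c$. We define the $2\times2$ matrix
\begin{equation}\label{eq:M}
\mathbf M(\lambda)_{ij}=V'(z_i)\delta_{ij}-(-1)^{j+1}\hat K(\lambda,z_i-z_j).
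\end{equation}

Let $\Re\lambda\geq0$ and $\ell=\lambda/c$. Away from the point sources, the eigenvalue system has solutions proportional to $e^{(\nu-\ell)z}$, where
\begin{equation}\label{eq:cubic}
\nu\big((\nu-\ell)^2-c\nu-m\big)-\beta=0.
\end{equation}
If a root has $\Re(\nu-\ell)\geq0$, then $(\nu-\ell)^2=c\nu+m+\beta/\nu$ has real part at least $m$, so $\Re(\nu-\ell)\geq\sqrt m$. At $\lambda=0$, the cubic is $(\nu-1)(\nu^2+\gamma\nu+\beta)$. By continuity, there is always exactly one such root. We call it $\zeta$ and put $\alpha=\zeta-\ell$. These functions are analytic near the closed right half-plane, they equal $1$ at $\lambda=0$, and
\begin{equation}\label{eq:disp}
\alpha^2=c\zeta+m+\beta/\zeta,\qquad \lambda=c(\zeta-\alpha).
\end{equation}
The cubic factors as $(\nu-\zeta)\big(\nu^2+(2\alpha-c-\zeta)\nu+\beta/\zeta\big)$. Since $\zeta$ is a simple root,
\[ Q:=2\alpha-c+\beta/\zeta^2 \]
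does not vanish. It equals $Q_0$ at $\lambda=0$. Let $Y=e^{\zeta z}/\zeta$ for $z\leq0$, and continue it as a $C^1$ function which solves
\[ Y''+(2\alpha-c-\zeta)Y'+(\beta/\zeta)Y=0\qquad\text{for } z>0. \]
Then $Y''$ jumps by $-Q$ at $0$. It follows that $Q^{-1}e^{-\ell z}(Y',\beta Y)$ is the unique decaying response to the source $\delta_0$, with or without the weight $e^{-\kappa z}$. In particular $\hat K=Q^{-1}e^{-\ell z}Y'$, and
\[ \hat K(\lambda,0)=\frac1Q,\qquad \hat K(\lambda,L)\hat K(\lambda,-L)=\frac{\eps Z(\lambda)}{Q^2},\qquad Z(\lambda):=e^{-(\zeta-1)L}Y'(L). \]
At $\lambda=0$ we have $Y=y$ and $Z(0)=-r$, and the kernel of $\mathbf M(0)$ is spanned by $(1,1)$.

An eigenfunction must be $\hat v=-\xi_1\hat K(\lambda,\cdot)+\xi_2\hat K(\lambda,\cdot-L)$, with $\xi_j=-\hat v(z_j)/V'(z_j)$. Hence the eigenvalues are the zeros of $\det\mathbf M$. Using \eqref{eq:values} and \eqref{eq:rhoN}, we define and compute
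\begin{equation}\label{eq:Evans}
\cE(\lambda):=-e^LQ^2\det\mathbf M(\lambda)=(e^L+r)u^2+\rho\,(u^2+u)+Z(0)-Z(\lambda),\qquad u=\frac Q{Q_0}-1.
\end{equation}
The term $Z$ carries the interaction between the front and the back of the pulse. We describe it with the Bessel series
\[ j_i(p)=\sum_{l\geq0}\frac{(-p)^l}{l!\,(l+i)!},\qquad i=0,1. \]

\begin{lemma}\label{lm:Z}
The derivative $\cE'(0)$ is a positive multiple of $-\dot a$. Moreover, with $\sigma=L-s$ and $p=\beta s\sigma$,
\begin{equation}\label{eq:Bessel}
Z(\lambda)=e^{-\gamma L}e^{-2(\alpha-1)L}-\beta\int_0^Le^{-\gamma\sigma}e^{-(\zeta-1)s-2(\alpha-1)\sigma}\left[\frac{j_0(p/\zeta)}{\zeta^2}+\sigma\,\frac{j_1(p/\zeta)}{\zeta}\right]ds.
\end{equation}
\end{lemma}

\begin{proof}
The Laplace transform of $z\mapsto e^{-(\zeta-1)z}Y'(z)$, in the variable $\nu$, is
\begin{equation}\label{eq:Lap}
\frac{\nu+\zeta-1-\beta/\zeta^2}{(\nu+\zeta-1)(\nu+\gamma+2\alpha-2)+\beta/\zeta}.
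\end{equation}
For large $\nu$, we expand the denominator in powers of its last term and invert term by term. This gives \eqref{eq:Bessel}.

Near $\lambda=0$ we use $\zeta$ as a parameter. At $\zeta=1$,
\[ \frac{d\alpha}{d\zeta}=\frac{c-\beta}2,\qquad \frac{d\lambda}{d\zeta}=\frac{cQ_0}2>0,\qquad \frac{du}{d\zeta}=\frac{\beta g}{Q_0}. \]
Since $2(A+B)=c+\beta-(c-\beta)^2$, the derivative of \eqref{eq:Lap} at $\zeta=1$ is
\[ 2\,\frac{(A+B)\nu+\beta(1-\beta)}{(\nu^2+\gamma\nu+\beta)^2}-\frac{\beta g}{\nu^2+\gamma\nu+\beta}. \]
By $\dot y=G*(Ay'+By)$ and \eqref{eq:yG}, this is the transform of $2\dot y-\beta gG$. Thus $dZ/d\zeta=N_0$, and $d\cE/d\zeta$ is the left-hand side of \eqref{eq:slope}.
\end{proof}

\subsection{Estimates on the imaginary axis}

In this subsection we assume \eqref{eq:fast}, so that $g>1$ and $\beta<1/5$. We write
\[ H=k-1,\qquad X=e^{L/2}>4,\qquad P=\beta L^2. \]
By \eqref{eq:apriori}, we have $P<H$, $L<k$ and $\beta L<1$.

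Let $\lambda\neq0$ be purely imaginary. Then $\alpha$ and $\zeta$ have the same real part, which we denote by $x$ until the end of Section \ref{sec:3}. Up to conjugation, $\alpha=x+i\eta$ and $\zeta=x(1+i\tau)$ with $\tau\geq0$. Put
\[ n=|\zeta|^{-2},\qquad q=1-n,\qquad \mu=\frac{\tau^2}{1+\tau^2}=1-nx^2,\qquad \psi=3q+2n\mu,\qquad d=|x-1|. \]
The imaginary and real parts of \eqref{eq:disp} read
\begin{equation}\label{eq:axis}
2\eta=\beta\tau(H+q),\qquad (x-1)D=\eta^2-\beta q,\qquad D:=x+1-c-\beta n=1+\frac{m+\eta^2}{x}.
\end{equation}
We have $\tau>0$, since otherwise $\lambda=0$. We also have $q>0$, since $q\leq0$ would give $x\geq1$ and then $|\zeta|>1$. Consequently $D\geq x$ and $0<2\eta\leq\tau$.

Next, $Q-Q_0=\beta(-U_1+iU_2)$, where
\[ U_1=q+2n\mu-\frac{2(x-1)}\beta,\qquad U_2=\frac{2\eta}\beta-2n\tau(1-\mu)=\tau(g+\psi). \]
With $\Gamma_0=U_2^2-U_1^2$ and $\Gamma_1=\Gamma_0+Q_0U_1/\beta$, formula \eqref{eq:Evans} becomes
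\begin{equation}\label{eq:ReE}
\Re\cE(\lambda)=-\frac{\beta^2}{Q_0^2}\big[(X^2+r)\Gamma_0+\rho\,\Gamma_1\big]+\Re\big(Z(0)-Z(\lambda)\big).
\end{equation}
The next two lemmas bound $\Gamma_0$ and $\Gamma_1$ from below, and the third bounds the last term from above. They use the notation
\[ \vartheta=e^{2L(1-x)_+},\qquad \varpi=q+2n(1-x)_+,\qquad \hat\tau^2=\frac{\tau^2}{\max(1,x)}. \]

\begin{lemma}\label{lm:A}
If $x\leq1$, then
\begin{gather}
d\leq0.55\,\beta q,\qquad d\leq\frac{\mu(1-\mu)}{H^2},\qquad \vartheta\leq1+\frac{3\mu(1-\mu)}H\leq\frac54,\qquad \vartheta-1\leq\frac{U_1}g,\label{eq:A1}\\
\Gamma_0\geq\tau^2\big[g^2+(2g-3.5)\psi+2\psi^2\big],\qquad \Gamma_1\geq\tau^2\big[g^2+3g+18+(g-9.5)\psi+2\psi^2\big].\label{eq:A2}
\end{gather}
\end{lemma}

\begin{proof}
Here $n\geq1-\mu$, so $q\leq\mu\leq\tau^2$. Moreover $D\geq1+m=2-(k+1)\beta$. By \eqref{eq:axis} and $H^2\geq1.8(k+1)$,
\[ d\leq\beta q\,\frac{1-0.45(k+1)\beta}{2-(k+1)\beta}\leq0.55\,\beta q,\qquad d\leq\beta\mu-\frac{\beta^2H^2\tau^2}4\leq\frac{\mu^2}{H^2\tau^2}=\frac{\mu(1-\mu)}{H^2}. \]
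It follows that $2dL\leq8\mu(1-\mu)/(3H)\leq2/9$. As $e^t\leq1+9t/8$ on $[0,2/9]$, the third bound in \eqref{eq:A1} holds.

We have $\mu\leq q+2d\leq1.22\,q$ and $U_1\leq2.1\,q+2n\mu$. This gives both $U_1\leq0.84\,\psi$ and $U_1\leq\mu(4.1-2\mu)$. Using $\psi\leq\mu(5-2\mu)$, we find
\[ U_1/\tau^2\leq(1-\mu)(4.1-2\mu)\leq4.1-1.22\,\psi. \]
Since $U_1>0$, we conclude that $U_1^2\leq\tau^2(3.5\,\psi-\psi^2)$, which is the bound on $\Gamma_0$.

In the other direction, $2/\beta>10$ and $d\leq1/36$ give
\[ U_1\geq\mu(3-2\mu)+8d\geq\frac{\mu(3-2\mu)}{x^2}=\tau^2(3-\psi). \]
This proves the last bound in \eqref{eq:A1}. As $Q_0/\beta>g+6$, it also proves the bound on $\Gamma_1$.
\end{proof}

\begin{lemma}\label{lm:B}
If $x>1$, set $S=\eta^2-d^2$ and $\theta=\beta q/S$. Then $S\geq\eta^2/x$, $\theta\in(0,1)$, $d\leq(1-\theta)S$, and
\begin{equation}\label{eq:B}
\beta^2\Gamma_0\geq4\big(1-\sqrt{\beta\theta}\big)^2S,\qquad \beta^2\Gamma_1\geq\beta^2\Gamma_0+(3.8\,\theta-2.8)S>0.
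\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:axis}, $d\leq\eta^2/x$, so $S\geq\eta^2(1-d/x)=\eta^2/x$. Moreover $S=dD_1+\beta q$ with $D_1=2-c-\beta n>1$. This gives the assertions on $\theta$ and $d$.

Let $t=\sqrt{\beta\theta}<1/\sqrt5$. Since now $\mu<q$, we have $\beta\tau(1-\mu)\leq\beta\sqrt q=t\sqrt S$, and so
\[ \beta U_2\geq2\big(\eta-nt\sqrt S\big)>0. \]
If $U_1\leq0$, then $\beta|U_1|\leq2d$. The number $\varsigma=\eta/\sqrt S$ satisfies $1\leq\varsigma^2\leq x$, so $n\leq\varsigma^{-2}$ and
\[ \beta^2\Gamma_0\geq4S\big(1-2t\varsigma^{-1}+t^2\varsigma^{-4}\big)\geq4S(1-t)^2, \]
because the bracket increases with $\varsigma\geq1$. If $U_1>0$, then $U_1\leq3q$. Using $t<8/17$, we get
\[ \beta^2\Gamma_0\geq4S(1-t+qt)^2-9t^2qS\geq4S(1-t)^2. \]

Finally, $\beta U_1\geq\beta q-2d$ and $1\leq Q_0\leq1.4\,D_1$ give $Q_0\beta U_1\geq\theta S-2.8(1-\theta)S$. The resulting lower bound for $\beta^2\Gamma_1/S$ is at least $1.2-8\sqrt{\theta/5}+4.6\,\theta$, which is positive.
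\end{proof}

\begin{lemma}\label{lm:echo}
We have $\Re\big(Z(0)-Z(\lambda)\big)\leq r(\vartheta-1)+\vartheta\beta^2Q_0^{-2}\,\mathcal B$, where
\[ \mathcal B=1.083\,X\,\frac{2\big(1-\vartheta^{-1}\Re e^{-2(\alpha-1)L}\big)}{\beta^2L^2}+0.41\,XP^2\varpi+\tfrac14\,\one_{\{P>4\}}X^2g^2\hat\tau^2. \]
\end{lemma}

\begin{proof}
The number $T=\vartheta^{-1}e^{-(\zeta-1)s-2(\alpha-1)\sigma}$ satisfies $|T|\leq1$. For fixed $T$ and for $p\geq0$, define
\[ F_i(p)=\Re\big[T\zeta^{i-2}j_i(p/\zeta)\big]-j_i(p),\qquad i=0,1. \]
By \eqref{eq:Bessel} and $Z(0)=-r$, the quantity to be estimated equals
\begin{equation}\label{eq:split}
r(\vartheta-1)+\vartheta\left[e^{-\gamma L}\big(1-\vartheta^{-1}\Re e^{-2(\alpha-1)L}\big)+\beta\int_0^Le^{-\gamma\sigma}\big(F_0(p)+\sigma F_1(p)\big)ds\right],
\end{equation}
with $p=\beta s\sigma\leq P/4$.

{\bf Step 1. The weights.-} From $Q_0\leq1+2\gamma$ and $t^2e^{-t}\leq4e^{-2}$, we get
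\[ \tfrac12Q_0^2L^2e^{-\gamma L}\leq8e^{-2}X\leq1.083\,X. \]
This accounts for the first term of $\mathcal B$. Moreover, $\beta\leq\min\big(\gamma,(1-\gamma)/3\big)\leq\sqrt\gamma-\gamma$. Hence $Q_0^2\leq(1+\sqrt\gamma)^2\leq(1+1/\sigma)(1+\gamma\sigma)$, and
\begin{equation}\label{eq:weight}
Q_0^2e^{-\gamma\sigma}\leq1+1/\sigma.
\end{equation}

{\bf Step 2. The range $p\leq1$.-} We claim that
\begin{equation}\label{eq:F}
F_0(p)\leq2.25\,p^3\varpi,\qquad F_1(p)\leq0.45\,p^3\varpi,\qquad 0\leq p\leq1.
\end{equation}
We have $|1-1/\zeta|^2=q+2n(1-x)\leq\varpi\leq1$, and $0.8\,\varpi\leq q\leq\varpi$ by \eqref{eq:A1}. For $t\in[0,1]$,
\[ |1-t/\zeta|^2=(1-t)^2+t|1-1/\zeta|^2+t(1-t)q\leq(1-t)^2+\big(1-(1-t)^2\big)\varpi. \]
The functions $j_i$ have only positive real zeros $p_l$, and $j_i(p)=\prod_l(1-p/p_l)$ \cite[Ch.~XV]{Wat}. On $[0,1]$, the alternating series give
\begin{equation}\label{eq:jlow}
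j_0(p)\geq1-p+\tfrac29p^2>0,\qquad j_1(p)\geq1-\tfrac12p+\tfrac1{14}p^2>0,
\end{equation}
so that $p_l>1$. A product of positive non-decreasing affine functions of $\varpi$ is convex. Writing $j_i=j_i(p)$, we deduce that $|j_i(p/\zeta)|^2\leq j_i^2+(1-j_i^2)\varpi$. We multiply by $|\zeta|^{2(i-2)}\leq\big(1+(2-i)q\big)^{-1}$ and take square roots, which yields
\[ F_0\leq\varpi\,\frac{(1-2.6j_0^2)_+}{2j_0},\qquad F_1\leq\varpi\,\frac{(1-1.8j_1^2)_+}{2j_1}. \]
It remains to check that $2.6j_0^2+4.5p^3j_0-1$ and $1.8j_1^2+0.9p^3j_1-1$ are positive. After substituting the lower bounds \eqref{eq:jlow}, these become, with coefficients displayed to three decimals,
\begin{gather*}
0.062+0.073\,(p-\tfrac23)+(p-\tfrac23)^2\,(3.571-1.151p-3.038p^2+p^3),\\
0.049-0.080\,(p-\tfrac34)+(p-\tfrac34)^2\,(1.229+0.219p-0.344p^2+0.064p^3).
\end{gather*}
On $[0,1]$, both affine parts exceed $0.01$ and both cubic factors exceed $0.3$. This proves \eqref{eq:F}.

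We integrate the right-hand sides of \eqref{eq:F} over all of $[0,L]$. By \eqref{eq:weight}, their contribution to $\mathcal B$ is at most
\[ \frac\varpi\beta\int_0^L\Big(1+\frac1\sigma\Big)(2.25+0.45\sigma)p^3ds=\varpi P^2\left(\frac{2.25L^2}{60}+\frac{2.7L^3}{140}+\frac{0.45L^4}{280}\right)\leq0.41\,XP^2\varpi, \]
where we used $L^j\leq(2j/e)^jX$. This finishes the proof if $P\leq4$.

{\bf Step 3. The range $p>1$.-} Let $P>4$. By \eqref{eq:apriori}, $L>4.99$ and $P<L-0.99$. For integers $j\geq2$, we claim that
\begin{equation}\label{eq:Delta}
0\leq\Delta_j:=1-\Re(T\zeta^{-j})\leq\tfrac12\hat\tau^2(L+j+1)^2.
\end{equation}
Write $T\zeta^{-j}=R_je^{-i\phi_j}$ with $R_j\leq1$ and $0\leq\phi_j\leq\max(1,x)\,\tau(L+j)$. Then $\Delta_j\leq1-R_j+R_j\phi_j^2/2$.

If $x\leq1$, then $1-R_j\leq dL+jq/2\leq\tau^2(L/9+j/2)$. If $x>1$, then $d\leq\hat\tau^2/4$ and $q\leq\hat\tau^2+2d$, so that
\[ 1-R_j\leq2dL+jq/2\leq\hat\tau^2(L/2+3j/4),\qquad R_j\leq e^{-dL}x^{-2}\leq x^{-3}. \]
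In both cases \eqref{eq:Delta} follows.

Now differentiate the series for $F_i$ and discard the negative terms. Since $(1+l/7)^2\leq(8/15)^l(l+1)!$ for even $l$, we obtain
\[ F_i'(p)=\sum_{l\geq0}\frac{(-p)^l\,\Delta_{l+3-i}}{l!\,(l+i+1)!}\leq\frac{\hat\tau^2(L+4-i)^2}{2(1+i)}\cosh\frac{8p}{15}. \]
For $p\leq P/4$, we have $\cosh(8p/15)\leq\cosh(2P/15)\leq0.59\,e^{2L/15}$.

Let $J=\int_0^L(p-1)_+ds$. The function $(1-4/P)^{3/2}(P-2)^{-2}$ is maximal at $P=6$, and $P-2<g$. Hence
\[ \frac J\beta=\frac{L^3}6\Big(1-\frac4P\Big)^{3/2}\leq\frac{L^3g^2}{498}. \]
By the symmetry between $s$ and $\sigma$,
\[ \int_0^L(p-1)_+\,\sigma\,ds=\frac{LJ}2,\qquad \int_0^L\frac{(p-1)_+}\sigma\,ds=\int_0^L(p-1)_+\frac{\beta L}{2p}\,ds\leq\frac J2. \]
The values $F_i(1)$ are already covered by Step 2. The increments $F_i(p)-F_i(1)$ on $\{p>1\}$ contribute to $\mathcal B$ at most
\[ 0.59\,e^{2L/15}\,\hat\tau^2\,\frac{L^3g^2}{498}\left[\frac34(L+4)^2+\frac{(L+2)(L+3)^2}8\right]\leq\frac{0.59}{3984}\,L^3(L+5)^3e^{-13L/15}\,X^2g^2\hat\tau^2. \]
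The function $L^3(L+5)^3e^{-13L/15}$ is maximal when $13L^2-25L=225$, where it is less than $1650$. The factor in front of $X^2g^2\hat\tau^2$ is therefore less than $1/4$.
\end{proof}

\subsection{Location of the eigenvalues}

\begin{proposition}\label{prop:main}
If $\dot a\leq0$, then $\Re\cE(\lambda)<0$ for every purely imaginary $\lambda\neq0$.
\end{proposition}

\begin{proof}
Proposition \ref{prop:fast} allows us to use the previous subsection. By Lemmas \ref{lm:A} and \ref{lm:B}, both $\Gamma_0$ and $\Gamma_1$ are positive. When $x\leq1$, \eqref{eq:fast} and \eqref{eq:A1} give
\[ \rho\,\Gamma_1\geq1.8\,\frac kg\,\Gamma_1+\frac{Q_0^2}{\beta^2}\,r(\vartheta-1). \]
This also holds when $x>1$, since then $\vartheta=1$. By \eqref{eq:ReE} and Lemma \ref{lm:echo}, it is enough to prove that
\begin{equation}\label{eq:goal}
X^2\Gamma_0+1.8\,\frac kg\,\Gamma_1>\vartheta\,\mathcal B.
\end{equation}

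{\bf Step 1. The case $x\leq1$.-} Here $1-\vartheta^{-1}\Re e^{-2(\alpha-1)L}=1-\cos(2\eta L)\leq2\eta^2L^2$. So the first term of $\mathcal B$ is at most $1.083\,X\tau^2(H+q)^2$. By \eqref{eq:A1} and $\mu\leq1.22\,q$,
\[ \vartheta(H+q)^2\leq H^2+3H\big(\mu(1-\mu)+q\big)\leq H^2+\tfrac43H\psi,\qquad \vartheta\varpi=\vartheta(\mu+nd^2)\leq\tfrac{82}{81}\tau^2. \]
As $P<H$, we obtain
\begin{equation}\label{eq:BA}
\vartheta\mathcal B\leq\tfrac32X\tau^2H(H+\psi)+\tfrac5{16}\,\one_{\{P>4\}}X^2g^2\tau^2.
\end{equation}

Suppose first that $P>4$. Then $g>2$ and $X>12$. Thus $\Gamma_0\geq\tau^2(g^2+2\psi^2)$ and $\tau^2H(H+\psi)\leq5\Gamma_0$. The right-hand side of \eqref{eq:BA} is at most $(\frac58+\frac5{16})X^2\Gamma_0$, and \eqref{eq:goal} holds.

Suppose now that $P\leq4$. Since $g>1$, \eqref{eq:A2} gives
\[ \Gamma_0/\tau^2\geq\tfrac12g(g+\psi)+\tfrac12(g-2\psi)^2\geq\tfrac12g(g+\psi). \]
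By the inequality of arithmetic and geometric means, the left-hand side of \eqref{eq:goal} is at least $X\tau\sqrt{3.6\,k(g+\psi)\Gamma_1}$. The factor $X$ now cancels against \eqref{eq:BA}. As $H=g+2$ and $H^2/k\leq g+\frac54$, it suffices to show that
\[ \frac{\Gamma_1}{\tau^2}-\frac58\Big(g+\frac54\Big)(g+\psi+4)>\frac52\cdot\frac{g+5/4}{g+\psi}. \]
By \eqref{eq:A2}, the left-hand side is at least
\[ \tfrac38g^2-\tfrac9{32}g+\tfrac{119}8+\big(\tfrac38g-\tfrac{329}{32}\big)\psi+2\psi^2\geq\tfrac{479}{32}-\tfrac{317}{32}\psi+2\psi^2. \]
This exceeds $2.7$ for all $\psi$, and it exceeds $5.7$ for $\psi\leq5/4$. The right-hand side is at most $2.5$ for $\psi\geq5/4$, and it never exceeds $5.625$. Hence \eqref{eq:goal} holds.

{\bf Step 2. The case $x>1$.-} We use $\eta^2=S+d^2$ and the inequality $1-e^{-t}+t^2e^{-t}/2\leq t$ for $t\geq0$. They give
\[ 1-\Re e^{-2(\alpha-1)L}\leq1-e^{-2dL}+2\eta^2L^2e^{-2dL}\leq2L^2S+2Ld. \]
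With $d\leq(1-\theta)S$, $L\geq\sqrt8$ and $\varpi=q$, it follows that
\begin{equation}\label{eq:BB}
\beta^2\mathcal B\leq XS\big[4.34+1.55(1-\theta)+0.41\,\beta P^2\theta\big]+\tfrac14\,\one_{\{P>4\}}\beta^2X^2g^2\hat\tau^2.
\end{equation}
The function $4(1-\sqrt{\theta/5})^2$ is convex. Its tangent at $\theta=1$ and \eqref{eq:B} yield
\begin{equation}\label{eq:tan}
\beta^2\Gamma_0\geq\big(1.22+0.98(1-\theta)\big)S.
\end{equation}

If $P\leq4$, the bracket in \eqref{eq:BB} is at most $5.66+0.23(1-\theta)$. By \eqref{eq:B} and \eqref{eq:tan},
\[ \frac{\beta^2}S\big(X^2\Gamma_0+1.8\,\Gamma_1-\mathcal B\big)\geq(1.22X^2-5.66X+3.99)+(1-\theta)(0.98X^2-0.23X-5.08). \]
Both quadratics are positive for $X\geq4$.

If $P>4$, then $L>4.99$ and $\beta P^2<L$. The bracket in \eqref{eq:BB} is at most $5.89+0.41L<\frac59\cdot1.22\,X$. So the first term of \eqref{eq:BB} is less than $\frac59\beta^2X^2\Gamma_0$. Moreover, $H\sqrt\beta\leq\sqrt H\leq1+H/4$. Together with $S\geq\eta^2/x$, \eqref{eq:axis} and \eqref{eq:B}, this gives
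\[ \Gamma_0\geq(1-\sqrt\beta)^2H^2\hat\tau^2\geq\tfrac9{16}g^2\hat\tau^2. \]
The second term of \eqref{eq:BB} is thus at most $\frac49\beta^2X^2\Gamma_0$, and \eqref{eq:goal} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By \eqref{eq:disp}, $(2\alpha-c)^2=4\lambda+c^2+4m+4\beta/\zeta$. Since $|\zeta|\geq\sqrt m$, we get $Q^2/\lambda\to4$ as $|\lambda|\to\infty$ with $\Re\lambda\geq0$. By the Riemann--Lebesgue lemma, $\det\mathbf M(\lambda)\to V'(0)V'(L)<0$. Therefore $\mathcal F(\lambda)=\cE(\lambda)/\lambda$ is analytic near the closed right half-plane, is real on $[0,\infty)$, and tends to a positive constant at infinity. By Lemma \ref{lm:Z}, $\mathcal F(0)$ has the sign of $-a_b'(C)$.

If the pulse is slow, then $\mathcal F(0)<0$, so $\mathcal F$ has a positive zero.

If the pulse is fast or critical, Proposition \ref{prop:main} says that $\Im\mathcal F>0$ on the positive imaginary axis. By the maximum principle, $\Im\mathcal F>0$ in the open first quadrant. By conjugation, $\mathcal F$ has no non-real zero in the closed right half-plane. The Hopf lemma and the Cauchy--Riemann equations give $\mathcal F'>0$ on $(0,\infty)$. Since $\mathcal F(0)\geq0$, there is no positive zero either. Finally, $\mathcal F(0)\neq0$ exactly when the pulse is not critical.
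\end{proof}

\section{Nonlinear stability of the fast pulses}\label{sec:4}

Because the nonlinearity is discontinuous, the usual principle of linearised stability does not apply to \eqref{eq:PDE}. We work instead with the two points at which $v$ crosses the threshold. In this section the pulse is fast, $\kappa\in(0,\sqrt m)$, and $U$ and $\delta$ are as in Theorem \ref{thm:2}.

\subsection{Volterra equations for the free boundaries}

The profile $V$ crosses the threshold transversally at $0$ and $L$, and meets it nowhere else. So there is $\eta_0>0$ with the following property. If $\|v-V\|_{C^1}\leq\eta_0$, then $v$ equals $a/m$ at exactly two points $z_i+\xi_i$, it exceeds $a/m$ exactly between them, and
\[ |\xi_i|\leq1,\qquad |\xi_i|\lesssim\|v-V\|_{L^\infty}. \]
For small $\delta$, let $[0,t_*)$ be the maximal interval on which $\|v(t)-V\|_{C^1}<\eta_0$. The functions $\xi_1,\xi_2$ are continuous on $[0,t_*)$, and we extend them by $0$ to negative times.

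Let $v^\flat$ be the first component of $\cS(t)(U(0)-\mathbf P)$. By Lemma \ref{lm:linear}, the pulse satisfies $\mathbf P=\int_0^\infty\cS(s)(\one_{(0,L)},0)\,ds$. For $t<t_*$, the Duhamel formula can therefore be written as
\[ v(t,z)=v^\flat(t,z)+\int_0^\infty\int_{\xi_1(t-s)}^{L+\xi_2(t-s)}K(s,z-z')\,dz'\,ds. \]
We evaluate it at $z=z_i+\xi_i(t)$ and subtract the corresponding formula for $V(z_i)=a/m$. Since $V'(z_i)=\hat K(0,z_i)-\hat K(0,z_i-L)$, the result is
\begin{equation}\label{eq:Volterra}
V'(z_i)\,\xi_i(t)-\sum_{j=1}^2(-1)^{j+1}\int_0^tK(s,z_i-z_j)\,\xi_j(t-s)\,ds=f_i(t),
\end{equation}
where
\[ f_i(t)=-v^\flat\big(t,z_i+\xi_i(t)\big)+\sum_{j=1}^2(-1)^j\int_0^\infty\!\!\int_0^{\xi_i(t)-\xi_j(t-s)}\!\!\big[K(s,z_i-z_j+z')-K(s,z_i-z_j)\big]dz'\,ds. \]
By Lemma \ref{lm:linear} and the embedding $H^1\subset C^{1/2}$,
\begin{equation}\label{eq:f}
|f(t)|\lesssim\delta e^{-\kappa ct}+\sum_{i,j}\int_0^\infty(1+s^{-3/4})e^{-\kappa cs}\,|\xi_i(t)-\xi_j(t-s)|^{3/2}\,ds.
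\end{equation}
Only differences of positions appear in \eqref{eq:f}, which reflects translation invariance.

\subsection{Convergence to a translate of the pulse}

\begin{proof}[Proof of Theorem \ref{thm:2}]
{\bf Step 1. The resolvent.-} The symbol of \eqref{eq:Volterra} is the matrix \eqref{eq:M}. Its determinant has a nonzero limit at infinity in $\Re\lambda\geq-\kappa c/2$, so it has finitely many zeros there. By Theorem \ref{thm:1}, we can choose $\omega\in(0,\kappa c/4)$ such that the only zero in $\Re\lambda\geq-2\omega$ is the simple zero at $0$. The residue $\Pi$ of $\mathbf M^{-1}$ at $0$ satisfies $\mathbf M(0)\Pi=0$, so its range is spanned by $(1,1)$.

We use the following form of the Paley--Wiener theorem \cite[Ch.~7]{GLS}. Suppose that a matrix Volterra kernel is integrable against $e^{2\omega t}$ and that its characteristic determinant has no zero on $\Re\lambda=-2\omega$. Then its resolvent is the sum of the residue terms of the zeros to the right of this line and of a kernel integrable against $e^{2\omega t}$. In our case,
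\begin{equation}\label{eq:res}
\xi(t)=\Lambda^{-1}f(t)+\Pi\int_0^tf(s)\,ds+\int_0^t\mathcal R(t-s)f(s)\,ds,
\end{equation}
where $\Lambda=\operatorname{diag}(V'(0),V'(L))$ and $e^{2\omega t}\mathcal R\in L^1(0,\infty)$.

{\bf Step 2. Control of the free boundaries.-} Let $\mathcal N(t)=\sup_{0\leq s\leq t}e^{2\omega s}|f(s)|$. This function is continuous on $[0,t_*)$ by \eqref{eq:Volterra}, and $\mathcal N(0)\lesssim\delta$. Since the two rows of $\Pi$ are equal, \eqref{eq:res} gives
\begin{equation}\label{eq:incr}
|\xi(t)|\lesssim\mathcal N(t),\qquad |\xi_i(t)-\xi_j(t-s)|\lesssim\mathcal N(t)\,e^{-2\omega(t-s)}\qquad\text{for all }s\geq0.
\end{equation}
We insert this in \eqref{eq:f}. As $3\omega<\kappa c$, we get $\mathcal N\lesssim\delta+\mathcal N^{3/2}$. For $\delta$ small enough, continuity yields $\mathcal N\lesssim\delta$ on $[0,t_*)$.

{\bf Step 3. Control of the solution.-} For $|p|\leq1$, write $\mathbf P_p=\mathbf P(\cdot-p)$. Then
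\begin{equation}\label{eq:diff}
U(t)-\mathbf P_p=\cS(t)\big(U(0)-\mathbf P_p\big)+\int_0^t\cS(t-s)\big(h(s)-\one_{(p,L+p)},0\big)\,ds.
\end{equation}
By \eqref{eq:V}, $\|\mathbf P_p-\mathbf P\|_0+\|\mathbf P_p-\mathbf P\|_\kappa\lesssim|p|$. Fix $t<t_*$ and take $p=\xi_1(t)$. By \eqref{eq:incr}, the source in \eqref{eq:diff} is supported in $[-1,L+1]$ and has $L^2$ norm of order $\sqrt\delta\,e^{-\omega s}$. Lemma \ref{lm:linear} without weight gives $\|U(t)-\mathbf P\|_0\lesssim\sqrt\delta$. For small $\delta$ this is less than $\eta_0/2$, and therefore $t_*=\infty$.

By \eqref{eq:incr}, both $\xi_i(t)$ converge to the same limit $\xi_\infty$, with
\[ |\xi_\infty|\lesssim\delta,\qquad |\xi_i(t)-\xi_\infty|\lesssim\delta e^{-2\omega t}. \]
We now take $p=\xi_\infty$ in \eqref{eq:diff}. Lemma \ref{lm:linear}, without and with the weight, gives the two inequalities of the theorem.

It remains to prove convergence without the weight. In the fixed frame, each Fourier mode of the linear system evolves under a real $2\times2$ matrix with negative trace and positive determinant, and its energy does not increase. By dominated convergence, $\cS(t)$ tends to $0$ strongly on $L^2\times L^2$. The smoothing in the proof of Lemma \ref{lm:linear} upgrades this to convergence in $\|\cdot\|_0$. Since the source in \eqref{eq:diff} decays exponentially in $L^2$, a second application of dominated convergence gives $\|U(t)-\mathbf P_{\xi_\infty}\|_0\to0$.
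\end{proof}

\end{document}
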